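# Effective zero-cycles on moduli spaces of sheaves on K3 surfaces, via Riemann–Roch and Newton's identities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short direct proof of the Martin–Vial criterion for rational equivalence of effective zero-cycles on a moduli space of stable objects on a K3 surface. Up to a fixed factor, the class of a point $F$ is obtained from the exponential of a linear function of $c_2(F)$. The criterion then follows from Newton's identities. The proof uses neither birational motives nor O'Grady's filtration, and it does not assume the Marian–Zhao theorem. It also applies to Kuznetsov components of cubic and Gushel–Mukai fourfolds.

## 1. Introduction

We work over $\mathbb C$. Chow groups have rational coefficients.

Let $S$ be a projective K3 surface. Let $M$ be one of the following:

- the moduli space $M_\sigma(v)$ of Bridgeland-stable objects on $S$, with $v$ primitive and $\sigma$ generic;
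- a moduli space of Gieseker-semistable sheaves on $S$ with Mukai vector $v$, all of which are stable.

Then $M$ is a smooth projective variety of dimension $2n=v^2+2$ [HL, BM]. We prove the main theorem of Martin and Vial [MV, Theorem 1.2, stated precisely as Theorem 2.6].

**Theorem 1.** *Let $F_1,\dots,F_m,G_1,\dots,G_m$ be closed points of $M$. Then*
$$\sum_{i=1}^m[F_i]=\sum_{i=1}^m[G_i]\quad\text{in }\mathrm{CH}_0(M)$$
*if and only if*
$$\sum_{i=1}^m c_2(F_i)^{\times k}=\sum_{i=1}^m c_2(G_i)^{\times k}\quad\text{in }\mathrm{CH}_0(S^k)\quad\text{for }1\le k\le\min(m,n).\tag{1}$$

### Previous work

The case $m=1$ was conjectured by Shen–Yin–Zhao [SYZ] and proved by Marian–Zhao [MZ]. Martin and Vial deduce the general case from Vial's isomorphism of birational motives
$$\mathfrak h^\circ(M)\cong\operatorname{Sym}^{\le n}\mathfrak h_2^\circ(S)$$
[Via, Theorems 3.1 and 5.5]. That isomorphism has four inputs:

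1. the Marian–Zhao theorem;
2. O'Grady's conjecture [OG], proved in [SYZ] after work of Huybrechts, O'Grady and Voisin, that $c_2(F)$ is a sum of $n$ points and a multiple of the Beauville–Voisin class;
3. an incidence correspondence that dominates both $M$ and the Hilbert scheme $S^{[n]}$;
4. the co-algebra structure on birational motives, and its computation for $S^{[n]}$.

Mazzanti [Maz] has recently extended Theorem 1 to twisted K3 surfaces by the same route.

### What is new

We remove inputs 2–4. The computation behind the case $m=1$ already gives every $m$, with the bound $\min(m,n)$.

Suppose for simplicity that $M$ has a universal family $\mathcal E$. We show that
$$[F]=\Big[\beta\cdot\exp\big(\Gamma(c_2(F))\big)\Big]_{\operatorname{codim}2n},\qquad \Gamma=\sum_{j\ge2}(-1)^{j-1}(j-1)!\,\operatorname{ch}_j(\mathcal E),$$
where $\beta$ does not depend on $F$ and $\Gamma$ acts as a correspondence from $S$ to $M$. The exponent has codimension at least $2$, so only its first $n$ powers survive. A sum of $m$ exponentials is determined by the first $m$ power sums of the exponents. These two facts give the two bounds in (1).

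The whole proof is in §§2–3. It uses the standard construction of $M$, Serre duality, and basic intersection theory up to Grothendieck–Riemann–Roch. We neither use nor reprove the motivic statements of [Via] and [MV].

Section 4 is not needed for Theorem 1. It proves an analogue for Kuznetsov components, which appears to be new in this generality, and recovers the other two explicit criteria of [MV].

### Credit

Lemma 2 is a form of Markman's diagonal formula [Mar]. We prove it in full, by the blow-up argument of Markman and of Kaledin–Lehn–Sorger [KLS, §4]. Combining it with Riemann–Roch is the idea of [MZ]; see also [BFMS]. The use of power sums comes from [MV]. Polynomial expressions for the class of a point were used conjecturally in [Voi] and [MV, §§3–4].

## 2. The class of a point

If $n=0$, then $M$ is a point and there is nothing to prove. Assume $n\ge1$, and put $\Sigma=\{F_1,\dots,F_m,G_1,\dots,G_m\}$. We need two standard facts.

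**(M1)** For $F,G\in M$ we have $\chi(F,G)=2-2n$, and $\operatorname{Ext}^i(F,G)=0$ unless $0\le i\le2$. The spaces $\operatorname{Hom}(F,G)$ and $\operatorname{Ext}^2(F,G)=\operatorname{Hom}(G,F)^*$ are one-dimensional if $F=G$, and zero otherwise.

This follows from stability, Serre duality and Riemann–Roch.

**(M2)** There are a smooth projective variety $X$ of dimension $2n$ and a family $\mathcal E\in D^b(X\times S)$ of objects of $M$ whose classifying map $f\colon X\to M$ is surjective and étale over $\Sigma$.

If $M$ is a fine moduli space, take $X=M$. In general, a universal family exists on a Brauer–Severi variety over $M$. Take for $X$ a general complete intersection of dimension $2n$ in it. By Bertini's theorem, $X$ is smooth and transverse to the fibres over $\Sigma$. See [KLS, Lemma 4.2] and [MZ].

Let $d=\deg f$, and let $p$ and $q$ be the projections of $X\times S$ to $X$ and $S$. For $F\in\Sigma$ set
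$$K_F=Rp_*(\mathcal E\otimes q^*F^\vee),\qquad W_F=-[K_F]\in K_0(X),$$
where the dual and the tensor product are derived.

**Lemma 2.** *We have $c_{2n}(W_F)=[f^{-1}(F)]$. Hence $f_*c_{2n}(W_F)=d\,[F]$.*

*Proof.* Put $Z=f^{-1}(F)$, a set of $d$ reduced points. The derived fibre of $K_F$ at $x$ computes $\operatorname{Ext}^*(F,\mathcal E_x)$. By (M1), $W_F$ has rank $2n-2$, and $K_F$ is represented by a complex of vector bundles
$$K^0\xrightarrow{\ a\ }K^1\xrightarrow{\ b\ }K^2.$$
At every point outside $Z$, the map $a$ is injective on fibres and $b$ is surjective. Near $x\in Z$, the complex is the direct sum of a split exact complex and a minimal one,
$$\mathcal O\xrightarrow{(a_i)}\mathcal O^{2n}\xrightarrow{(b_i)}\mathcal O,\qquad a_i,b_i\in\mathfrak m_x.$$

We claim that the $a_i$ generate $\mathfrak m_x$, and so do the $b_i$. Let $T\cong\operatorname{Spec}\mathbb C[\epsilon]/(\epsilon^2)$ be a nonzero tangent vector at $x$. The push-forward $F'$ of $\mathcal E|_{T\times S}$ to $S$ is an extension $F\to F'\to F$. Its class is the Kodaira–Spencer class of $T$, which is nonzero because $f$ is étale at $x$. Since $\operatorname{End}(F)=\mathbb C$, the spaces
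$$\ker(a|_T)=\operatorname{Hom}(F,F'),\qquad \operatorname{coker}(b|_T)=\operatorname{Ext}^2(F,F')=\operatorname{Hom}(F',F)^*$$
are one-dimensional. They would be two-dimensional if all the $a_i$, respectively all the $b_i$, vanished on $T$. As $T$ is arbitrary, each family spans $\mathfrak m_x/\mathfrak m_x^2$. This proves the claim.

Let $g\colon\widetilde X\to X$ be the blow-up of $Z$, with exceptional divisor $D$. By the claim, each of the vectors $(g^*a_i)$ and $(g^*b_i)$ is locally an equation of $D$ times a nowhere vanishing vector. Therefore:

- the saturation $L$ of $g^*K^0$ in $g^*K^1$ is a subbundle, and $L/g^*K^0\cong\mathcal O_D(D)$;
- the image $Q$ of $g^*b$ is locally free, and $g^*K^2/Q\cong\mathcal O_D$.

So $V=\ker(g^*b)/L$ is a vector bundle of rank $2n-2$. In $K_0(\widetilde X)$ we have
$$g^*W_F=V+\mathcal O_D(D)-\mathcal O_D=V+\mathcal O(D)+\mathcal O(-D)-2\,\mathcal O.$$
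Thus $g^*c(W_F)=c(V)(1-D^2)$, that is,
$$c(V)=g^*c(W_F)\,(1+D^2+\dots+D^{2n}).$$
Now $g_*D^j=0$ for $0<j<2n$, and $g_*D^{2n}=-[Z]$. Since $V$ has rank less than $2n$,
$$0=g_*c_{2n}(V)=c_{2n}(W_F)-[Z].\qquad\square$$

## 3. Proof of Theorem 1

For $\gamma\in\mathrm{CH}^*(X\times S)$ and $z\in\mathrm{CH}^*(S)$, write $\gamma(z)=p_*(\gamma\cdot q^*z)$. The product of the $k$ pull-backs of $\gamma$ to $X\times S^k$ is a correspondence between $X$ and $S^k$. It is the restriction of $\gamma^{\times k}$ to the small diagonal of $X^k$, so it acts in the two directions by
$$[x]\longmapsto(\gamma|_{x\times S})^{\times k}\qquad\text{and}\qquad z^{\times k}\longmapsto\gamma(z)^k.\tag{2}$$

**Necessity of (1).** Apply $f^*$, and then the first map in (2) with $\gamma=c_2(\mathcal E)$. This linear map $\mathrm{CH}_0(M)\to\mathrm{CH}_0(S^k)$ sends $[F]$ to $d\,c_2(F)^{\times k}$ for each $F\in\Sigma$. So $\sum[F_i]=\sum[G_i]$ implies (1).

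**The exponential formula.** Since $\operatorname{Pic}(S)$ injects into $H^2(S,\mathbb Z)$, the vector $v$ determines the rank and the Chow class $c_1(F)$. Hence
$$\operatorname{ch}(F^\vee)\operatorname{td}(S)=\kappa-c_2(F),$$
with $\kappa$ independent of $F$. Grothendieck–Riemann–Roch gives
$$\operatorname{ch}_j(W_F)=\alpha_j+\operatorname{ch}_j(\mathcal E)\big(c_2(F)\big)\quad\text{in }\mathrm{CH}^j(X),\tag{3}$$
with $\alpha_j$ independent of $F$.

For $j=1$ the last term of (3) is also independent of $F$. Indeed $H^1(S,\mathcal O_S)=0$, so $c_1(\mathcal E)=p^*\lambda+q^*\mu$ for some divisor classes $\lambda$ and $\mu$. The term is then $\deg(c_2(F))\,\lambda$.

Substitute (3) into the identity
$$c(W)=\exp\Big(\sum_{j\ge1}(-1)^{j-1}(j-1)!\,\operatorname{ch}_j(W)\Big),$$
which on Chern roots says $1+t=\exp\log(1+t)$. With $\Gamma=\sum_{j\ge2}(-1)^{j-1}(j-1)!\operatorname{ch}_j(\mathcal E)$, we get
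$$c(W_F)=\beta\cdot\exp(u_F),\qquad u_F:=\Gamma\big(c_2(F)\big)\in\mathrm{CH}^{\ge2}(X),\tag{4}$$
where $\beta\in\mathrm{CH}^*(X)$ is independent of $F$.

**Sufficiency of (1).** Assume (1), and apply the second map in (2) with $\gamma=\Gamma$. This gives
$$\sum_{i=1}^m u_{F_i}^k=\sum_{i=1}^m u_{G_i}^k\tag{5}$$
for $k\le\min(m,n)$. For $k>n$ both sides vanish, because $u_F^k$ has codimension at least $2k>\dim X$. So (5) holds for all $k\le m$.

By Newton's identities, every power sum of $m$ elements of a commutative $\mathbb Q$-algebra is a universal polynomial in the first $m$ power sums. Hence (5) holds for all $k$, and
$$\sum_i\exp(u_{F_i})=\sum_i\exp(u_{G_i}).$$
Multiply by $\beta$, take the part of codimension $2n$, and apply $f_*$. By (4) and Lemma 2, the result is $d\sum[F_i]=d\sum[G_i]$. This proves Theorem 1. $\square$

## 4. Two further applications

### Kuznetsov components

Let $Y$ be a smooth cubic or Gushel–Mukai fourfold. Its Kuznetsov component $\mathrm{Ku}(Y)\subset D^b(Y)$ has Serre functor $[2]$. Let $M$ be a moduli space of $\sigma$-stable objects of class $v$ in $\mathrm{Ku}(Y)$. Suppose that $M$ is a smooth projective hyper-Kähler variety of dimension $2n=v^2+2\ge2$. This holds when $v$ is primitive, $v^2\ge0$, and $\sigma\in\operatorname{Stab}^\dagger$ is $v$-generic [BLMNPS, Theorem 29.2], [PPZ, Theorem 1.5].

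**Theorem 3.** *For $F_i,G_i\in M$, we have $\sum_{i=1}^m[F_i]=\sum_{i=1}^m[G_i]$ in $\mathrm{CH}_0(M)$ if and only if*
$$\sum_{i=1}^m\operatorname{ch}_3(F_i)^{\times k}=\sum_{i=1}^m\operatorname{ch}_3(G_i)^{\times k}\quad\text{in }\mathrm{CH}_k(Y^k)\quad\text{for }1\le k\le\min(m,n).$$

For cubic fourfolds, the case $m=1$ is [SY, Proposition 3.5].

*Proof.* Replace $S$ by $Y$ in §§2–3. Fact (M1) follows from stability and Serre duality in $\mathrm{Ku}(Y)$. Fact (M2) holds as before, since the moduli stack is a $\mathbb G_m$-gerbe over $M$. The proof of Lemma 2 is unchanged, because the extension $F'$ lies in $\mathrm{Ku}(Y)$. Necessity follows from (2) with $\gamma=\operatorname{ch}_3(\mathcal E)$.

We have $\mathrm{CH}_0(Y)=\mathbb Q$ and $H^1(Y,\mathbb Q)=H^3(Y,\mathbb Q)=0$. So the cycle class map is injective on $\mathrm{CH}^j(Y)$ for $j\ne3$; for $j=2$ this follows from [BS, Theorem 1]. Hence only the component $\operatorname{ch}_3(F)$ of $\operatorname{ch}(F)$ depends on $F$.

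Let $\Theta_j$ be the part of codimension $j$ of $\operatorname{ch}(\mathcal E)\,q^*\operatorname{td}(Y)$. Formula (3) becomes
$$\operatorname{ch}_j(W_F)=\alpha_j+\Theta_{j+1}\big(\operatorname{ch}_3(F)\big).$$
For $j=1$, the last term is the image of $[F]$ under the correspondence
$$d^{-1}\,\Theta_2\circ\operatorname{ch}_3(\mathcal E)\circ f^*\in\mathrm{CH}^1(M\times X).$$
Since $H^1(M,\mathcal O_M)=0$, this divisor class is a sum of pull-backs from the two factors. So the term is again independent of $F$.

Thus (4) holds with $u_F=\Gamma(\operatorname{ch}_3(F))$ and $\Gamma=\sum_{j\ge2}(-1)^{j-1}(j-1)!\,\Theta_{j+1}$. The proof of sufficiency now applies verbatim. $\square$

As an example, let $Y$ be a cubic fourfold. Its Fano variety of lines is such a moduli space, with $n=2$ [LPZ, Theorem 1.1]. The object $P_\ell$ attached to a line $\ell$ is an extension of $I_\ell$ by $\mathcal O_Y(-1)[1]$. So $\operatorname{ch}_3(P_\ell)=c-[\ell]$ for a fixed class $c$. Expanding the exterior powers shows that we may replace $c-[\ell]$ by $[\ell]$ in the criterion. This recovers [MV, Theorem 2.8].

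### Generalized Kummer varieties

Let $A$ be an abelian surface. For a point $\xi$ of the generalized Kummer variety $K_n(A)$, let $z_\xi=[x_0]+\dots+[x_n]\in\mathrm{CH}_0(A)$ be the class of its support, counted with multiplicities.

**Theorem 4** ([MV, Theorem 2.7])**.** *We have $\sum_{i=1}^m[\xi_i]=\sum_{i=1}^m[\eta_i]$ in $\mathrm{CH}_0(K_n(A))$ if and only if $\sum_i z_{\xi_i}^{\times k}=\sum_i z_{\eta_i}^{\times k}$ in $\mathrm{CH}_0(A^k)$ for $1\le k\le\min(m,n)$.*

*Proof.* Necessity follows from (2), with $\gamma$ the class of the universal subscheme.

For sufficiency, consider the ring $\bigoplus_{j=0}^n\mathrm{CH}_0(\operatorname{Sym}^jA)$. Its product is induced by addition of effective cycles and is zero in degrees above $n$. Let $\delta_r\colon A\to\operatorname{Sym}^rA$ be the diagonal. Then
$$\prod_{j=0}^n(1+[x_j])=\exp(u_\xi),\qquad u_\xi=\sum_{r=1}^n\frac{(-1)^{r-1}}{r}\,\delta_{r*}z_\xi.$$
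Here $u_\xi^{n+1}=0$, and $u_\xi^k$ is the image of $z_\xi^{\times k}$ under a fixed linear combination of push-forwards. As in §3, Newton's identities give $\sum\exp(u_{\xi_i})=\sum\exp(u_{\eta_i})$.

The part of degree $n$ of $\exp(u_\xi)$ is the sum of the $n+1$ points of $\operatorname{Sym}^nA$ obtained by omitting one $x_j$. Let $N\subset\operatorname{Sym}^{n+1}A$ be the locus of cycles with sum zero. The morphism $\operatorname{Sym}^nA\to N$ that appends minus the sum sends each of these $n+1$ points to the support of $\xi$. So $\sum[\xi_i]$ and $\sum[\eta_i]$ have the same image in $\mathrm{CH}_0(N)$. Finally, the Hilbert–Chow morphism induces an isomorphism $\mathrm{CH}_0(K_n(A))\cong\mathrm{CH}_0(N)$ [FTV, §6]. $\square$
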